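\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Coloring distance graphs on the plane without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chybowska-Sok\'o\l{}, Junosza-Szaniawski and W\k{e}sek found values of $b$ beyond which a coloring of the plane with forbidden distances $[1,b]$ needs $7$, $8$, $9$, $10$ and $11$ colors. Each of their bounds rests on a run of an integer programming solver. We prove all five by hand, four of them for slightly wider ranges of $b$.\\
keywords: coloring, distance graphs, Hadwiger--Nelson problem\\
MSC Classification 05C15, 52C10
\end{abstract}

\section{Introduction}

How many colors does the plane need if a whole interval of distances is forbidden within each color? Let $G_{[1,b]}$ be the graph on $\mathbb{R}^2$ joining two points when their distance lies in $[1,b]$. Finding its chromatic number for $b=1$ is the Hadwiger--Nelson problem. For every $b>1$, six colors are necessary, as shown by Dunfield, Brown and Perry \cite{DBP} and by Currie and Eggleton \cite{CE}. Exoo \cite{Exoo} found the first range of $b$ with a known answer, namely $7$. Our subject is the following result.

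\begin{theorem}[Chybowska-Sok\'o\l{}, Junosza-Szaniawski, W\k{e}sek \cite{CJW}]\label{thm:old}
We have $\chi(G_{[1,b]})\ge 7,8,9,10,11$ when $b$ exceeds, respectively,
\begin{gather*}
\sqrt{2-2\sin\tfrac{18\pi}{325}}\approx1.28599,\qquad
\sqrt{2+2\sin\tfrac{\pi}{38}}\approx1.47145,\\
\sqrt{2+2\sin\tfrac{7\pi}{45}}=2\sin59^\circ\approx1.71433,\\
2\sqrt2-1\approx1.82843,\qquad \tfrac13(5-\sqrt2+\sqrt6)\approx2.01176.
\end{gather*}
\end{theorem}

The proof in \cite{CJW} takes a point close to three colors, places a graph with $360$ to $2600$ vertices in the annulus around it, and has a solver check that the remaining colors do not suffice.

The first bound has since been proved by hand. Parts \cite{P22} obtained it for $b>2\sin40^\circ$ from a graph on $19$ vertices, with a shortcut due to de Grey, and Voronov \cite{Vor} obtained it for all $b>1$ by a longer argument. For the other four bounds we know only of computer proofs. Using SAT solvers, Parts \cite{P23} lowered their thresholds to about $1.388$, $1.526$, $1.764$ and $1.858$. The hand argument recorded in \cite{P23}, which adds three to the size of a clique, reaches only $1.618$, $1.902$, $2$ and $2.247$.

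\subsection{Our approach}

We prove all of Theorem~\ref{thm:old} without a computer. We keep the three-colored point of \cite{CE,CJW}, but measure arcs around it instead of coloring finite graphs. The bounds $7$ and $8$ reduce to arcs of the unit circle. For $9$ and $10$ we estimate how much of two or three concentric circles one color can cover, and add up. The bound $11$ comes from an Euler-type count. The only outside result needed is Lebesgue's covering theorem.

Several ideas are borrowed. Passing to small hexagons, winding numbers of $3$-colored circles, and simplifying a circle by recoloring arcs all appear in \cite{Vor}. Two-colored points are used in \cite{P22,P23}. Looking for a region with six neighbors follows Thomassen \cite{Tho}.

\section{Preliminaries}

Angles and lengths of arcs are measured in degrees.

\begin{definition}
Tile the plane by congruent closed regular hexagons and give each one of finitely many colors. A point \emph{carries} the colors of all hexagons containing it. The result is a \emph{$b$-map} if no two points at distance in $[1,b]$ carry a common color.
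\end{definition}

\begin{lemma}\label{lem:map}
If $b'>b>1$ and $G_{[1,b']}$ is $k$-colorable, then there is a $b$-map with $k$ colors.
\end{lemma}
\begin{proof}
After scaling, the coloring avoids the distances $[1-\delta,b+\delta]$ for some $\delta>0$. Take hexagons of diameter less than $\delta$ and give each the color of its center.
\end{proof}

By avoiding countably many sizes of hexagons, we may and do assume that circles of radius $1$, $1.3$, $1.5$ or $b$ about a vertex contain no vertex and are tangent to no edge.

Two points of the same color are either \emph{near} (at distance less than $1$) or \emph{far} (at distance more than $b$). By continuity, any two points of a connected set of one color are near, and two connected sets of the same color are entirely near or entirely far. In particular, a connected set with two points at distance at least $1$ has a point carrying at least two colors.

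\section{Lower bounds for the chromatic number of $G_{[1,b]}$}

\begin{lemma}[cf.\ \cite{CE,CJW}]\label{lem:three}
In every $b$-map, some point carries three colors.
\end{lemma}
\begin{proof}
Lebesgue's covering theorem \cite[Chapter IV]{HW} says that if finitely many closed sets cover a square and none meets two opposite sides, then three of them have a common point. Apply it to a unit square and the connected components of the colors.
\end{proof}

\begin{theorem}\label{thm:main}
We have
\begin{enumerate}
\item $\chi(G_{[1,b]})\ge7$ for $b>2\sin40^\circ\approx1.2856$,
\item $\chi(G_{[1,b]})\ge8$ for $b>2\sin47.25^\circ\approx1.4686$,
\item $\chi(G_{[1,b]})\ge9$ for $b>2\sin59^\circ\approx1.7143$,
\item $\chi(G_{[1,b]})\ge10$ for $b>2\sin66^\circ\approx1.8271$,
\item $\chi(G_{[1,b]})\ge11$ for $b>2$.
\end{enumerate}
\end{theorem}

This contains Theorem~\ref{thm:old}. Seven colors suffice for $b\le\sqrt7/2$ \cite{Exoo} and nine for $b\le\sqrt3$ \cite{Iva}, so the exact values of \cite{CJW} follow too.

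\begin{corollary}
$\chi(G_{[1,b]})=7$ for $2\sin40^\circ<b\le\sqrt7/2$, and $\chi(G_{[1,b]})=9$ for $2\sin59^\circ<b\le\sqrt3$.
\end{corollary}

To prove each part of Theorem~\ref{thm:main}, we let $b$ \emph{equal} its threshold and rule out a $b$-map with one color fewer than claimed. This suffices by Lemma~\ref{lem:map}. Parts 1, 2 and 5 are proved here, and parts 3 and 4 in Section~\ref{sec:annuli}.

Put the origin at a point $u$ given by Lemma~\ref{lem:three}. Its three colors are absent from the annulus $1\le|p|\le b$. The unit circle $I$ splits into finitely many maximal closed arcs of one color, each shorter than $60$. Their ends carry two colors and are called \emph{junctions}. If $b=2\sin(\gamma/2)$, then points of $I$ at an angle in $[60,\gamma]$ share no color.

\subsection{Seven colors}

Here $\gamma=80$ and three colors are available on $I$. Name them by the residues modulo $3$, and lift the coloring to a step function $f:\mathbb R\to\mathbb Z$ of the angle, with jumps $\pm1$. Then $f(\theta+360)=f(\theta)+N$, where $3\mid N$.

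Let $t\in\{60,80\}$. Two junctions at angle $t$ would need four colors, so $f(\theta+t)-f(\theta)$ jumps by $\pm1$ whenever $\theta$ or $\theta+t$ passes a junction. It is never divisible by $3$, so it takes exactly two values, of the form $3j+1$ and $3j+2$. Its mean $tN/360$ lies strictly between them. For $t=60$ this forces $N=18j+9$. But then the mean for $t=80$ is an integer, a contradiction.\qed

\subsection{Eight colors}

Here $\gamma=94.5$ and four colors are available on $I$. The coloring of $I$ has two properties.
\begin{itemize}
\item[(a)] Points at an angle in $[60,94.5]$ share no color.
\item[(b)] Junctions $p,p',q$ with $0\le p'-p\le25.5$ and $85.5\le q-p'\le150$, in either orientation of $I$, do not together carry all four colors.
\end{itemize}
For (b), it suffices to find a point $w$ whose distances from $u,p,p',q$ all lie in $[1,b]$. If $q-p'\ge120$, take the point $p'+60$ of $I$. Otherwise complete the rhombus $up'wq$. Then $1\le|w|\le2\cos42.75^\circ=b$, and the distance from $w$ to $p$ lies between $1$ and $1+2\sin12.75^\circ<1.45$.

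Now forget the plane. Among all $4$-colorings of $I$ by closed arcs satisfying (a) and (b), take one with the least number $n$ of arcs. By (a), $n\ge7$.

\medskip\noindent\emph{Step 1: distinct arcs of the same color are far.}
Suppose two such arcs $A,A'$ are near. Giving their color to the gap between them only deletes junctions, so by minimality it violates (a). Hence some arc $A''$ of this color is near one of them, say $A'$, and far from the other. In particular, the gap exceeds $94.5-60=34.5$. So any arc shorter than $34.5$ has neighbors of different colors.

It follows that every arc $[p,p']$ is longer than $9$. Otherwise $p$ and $p'$ carry three colors, and by (a) the point $p'+85.5$ has the fourth. The arc containing that point ends at a junction $q$ violating (b).

Now $A'$ lies between $A$ and $A''$, and each of $A\cup A'$ and $A'\cup A''$ spans less than $60$. Yet the two spans add up to the lengths of the three arcs plus the angle between $A$ and $A''$. This exceeds $27+94.5>120$, a contradiction.

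Thus arcs of the same color have at least two arcs between them. Each color has at most three arcs, and if it has three, their total length is less than $360-3\cdot94.5=76.5$.

\medskip\noindent\emph{Step 2: no color has three arcs.}
Suppose color $1$ has three. One of them, $[p,p']$, is shorter than $25.5$. Let color $2$ precede it and color $3$ follow it. By Step 1 the next color is $4$. If color $1$ came directly after that, it would start at a junction $q$ with $94.5<q-p'<120$, contrary to (b). So, by symmetry, both gaps of color $1$ adjacent to $[p,p']$ hold at least three arcs, and $n\ge3+3+3+2=11$. Then three colors have three arcs each, and $I$ is shorter than $3\cdot76.5+120<360$.

\medskip\noindent\emph{Step 3: $n=7$ and $n=8$ are impossible.}
Call a pair of consecutive arcs \emph{special} if the two arcs flanking it have the same color. Any other pair has four colors at its ends, so it is shorter than $85.5$ by (b) with $p=p'$.

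If $n=7$, three colors occur twice, so at most three of the seven pairs are special. Adding all pairs gives $720<3\cdot120+4\cdot85.5=702$.

If $n=8$, the circle splits into four pairs that are not special. This is clear if no pair is special. Otherwise the colors read $1231$ somewhere, which forces the pattern $12\,|\,31\,|\,4{*}\,|\,{*}4$ with each $*$ equal to $2$ or $3$. Hence $360<4\cdot85.5=342$. Both cases are absurd.\qed

\subsection{Eleven colors}

For $b=2$, nearness is an equivalence relation on each color, by the triangle inequality. Call its classes \emph{clusters}. They have diameter less than $1$ but need not be connected.

\begin{lemma}
Some cluster meets at least six others.
\end{lemma}
\begin{proof}
Suppose not. In the lattice of hexagon centers, take an equilateral triangle $Q$ made of $n^2$ small triangles. Replace each center by its cluster, discard degenerate triples, and add modulo $2$. We get a family of triples of pairwise intersecting clusters. Its boundary modulo $2$ is the closed walk induced by $\partial Q$, which has at most $3n$ edges. Take a minimal subfamily with this boundary. Let it have $F$ triples, $E$ edges and $V$ vertices.

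By minimality, the boundaries of the triples are independent in the cycle space of this graph, and each component of the graph contains a boundary edge. So $F\le E-V+3n$. Every other edge lies in at least two triples, so $3F\ge2E-3n$. Therefore $3V-12n\le E\le5V/2$, and $V$, $E$ and $F$ are all $O(n)$.

Choose a point in each cluster and draw the triples as straight triangles. Their sides are shorter than $2$. The walk follows $\partial Q$ within distance $1$, so it winds once around each point of $Q$ more than $1$ away from $\partial Q$. Almost every such point therefore lies in an odd number of the triangles. Thus $O(n)$ triangles of bounded area cover an area of order $n^2$, which is impossible for large $n$.
\end{proof}

Let $K$ be such a cluster. Its points carry at least seven colors, since two clusters of the same color meeting $K$ are near and hence equal. Let $\Gamma$ be the convex curve at distance $1$ from the convex hull of $K$. All distances between $\Gamma$ and $K$ lie in $[1,2]$, so $\Gamma$ avoids those seven colors.

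Take $p\in\Gamma$ carrying two colors. On the unit circle about $p$, the points at $\pm60$ from the inner normal are inside or on $\Gamma$, and those at $\pm90$ are outside or on it. So this circle meets $\Gamma$ in points $q,q'$ with $\sqrt3\le|q-q'|\le2$. Then $p,q,q'$ carry four more colors, making eleven.\qed

\section{Colorings of annuli}\label{sec:annuli}

Two cases remain:
\begin{itemize}
\item[(A)] $\gamma=118$, with five colors besides those of $u$; put $r=1.3$.
\item[(B)] $\gamma=132$, with six colors besides those of $u$; put $r=1.5$.
\end{itemize}
Let $R$ be the annulus $r\le|p|\le b$, with inner circle $M$ and outer circle $O$.

\begin{lemma}\label{lem:pair}
No point of $R$ carries three colors.
\end{lemma}
\begin{proof}
Suppose $v\in R$ does. For this proof, choose coordinates with $u=(-s/2,0)$ and $v=(s/2,0)$, where $r\le s\le b$. Let $P$ be the graph of
\[
h(t)=\max\Big\{\tfrac12,\sqrt{1-(s/2-|t|)^2}\Big\},\qquad
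|t|\le\xi:=\min\Big\{\frac34,\frac{b^2-1}{2s}\Big\}.
\]
Let $P'$ be its mirror image in the line $uv$, and let $m=(0,-h(0))\in P'$. Where $h>1/2$, the distances to $u$ and $v$ are $1$ and $\sqrt{1+2s|t|}\le b$ in some order. The value $h=1/2$ occurs only in case (B), for $|t|<0.05$, and there both distances lie in $[1,1.1]$. So $P\cup P'$ avoids the six colors of $u$ and $v$.

Since $2\xi>1$, some point $p=(t,h(t))$ carries two colors. If $P$ has only these two colors, no point of $P$ is at distance $1$ from $p$. Then $p$ is within $1$ of both ends of $P$, so
\begin{equation}\label{eq:t}
|t|<1-\xi .
\end{equation}

In case (A), $\xi=(b^2-1)/(2s)$ and only two colors are left for $P\cup P'$. Say $t\ge0$. The points $p$ and $m$ lie on the unit circle about $v$, on opposite sides of $uv$, and
\[
\cos\angle uvp=s/2-t>s/2+\xi-1\ge\sqrt{b^2-1}-1>\cos67^\circ .
\]
Also $\angle uvp\ge\angle uvm=\arccos(s/2)\in[31,50]$. Thus $\angle pvm\in[62,117]$, so $1\le|p-m|\le b$ and no color is left for $m$.

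In case (B), $b^2>10/3$ and three colors are left. The squared distances from $m$ to points of $P$ lie between $1$ and $\frac9{16}+(1+\frac{\sqrt7}4)^2<\frac{10}3$. So $P$ has only two colors and \eqref{eq:t} holds. If $h(t)>1/2$, then
\[
|p|^2=1-\frac{s^2}4+s|t|<1+s-\frac{s^2}4-s\xi
\le\max\Big\{\frac{13}{16},\frac{5-b^2}2\Big\}<\frac{b^2}4 .
\]
If $h(t)=1/2$, then $|p|<b/2$ is clear. In the same way, some $p'\in P'$ with $|p'|<b/2$ carries two colors. Now $1\le|p-p'|<b$, so $p$ and $p'$ need four colors, a contradiction.
\end{proof}

A \emph{tile} is a connected component of the set of points of $R$ carrying a given color. It is \emph{crossing} if it meets both $M$ and $O$. Its \emph{trace} on either circle is the shortest arc containing its points on that circle.

\begin{lemma}\label{lem:cover}
The traces of crossing tiles cover $M$ and $O$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pair}, the borders between colors in $R$ are disjoint simple curves, with a single tile along each side. Given a point of one circle, take a longest trace $[p,q]$ containing it, and suppose its tile $K$ is not crossing. The border starting at $p$ then returns to the same circle at some $q'\in[p,q]$. Together with $[p,q']$ it encloses $K$, so $q'=q$. The tile on its other side contains $p$ and $q$ and extends beyond them along the circle. It has a longer trace, a contradiction.
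\end{proof}

From now on, tiles are crossing tiles and angles are seen from $u$. Consider a circle of radius $\rho\in\{r,b\}$. A point of it shares no color with points of $I$ at angles in $[\nu,\varphi]$, or with points of its own circle at angles in $[\alpha,\beta]$, where
\[
\cos\nu=\frac\rho2,\quad \cos\varphi=\frac{1+\rho^2-b^2}{2\rho},\quad
\sin\frac\alpha2=\frac1{2\rho},\quad \sin\frac\beta2=\frac b{2\rho}.
\]
We round these intervals inward and use the following values.
\begin{center}
\begin{tabular}{|l|cccc|}\hline
 &$\nu$&$\varphi$&$\alpha$&$\beta$\\\hline
case (A), circle $O$&31&73&34&60\\
case (B), circle $O$&24&74&32&60\\
case (B), circle $M$&41.5&91.5&39&75\\\hline
\end{tabular}
\end{center}
For $M$ in case (A) we need only $\varphi=95$.

Fix a color not carried by $u$, and let $X$ be its set of points on $I$. Let $x$ be the length of $X$, and let $y$ and $z$ be the lengths covered by its traces on $O$ and $M$. By Lemma~\ref{lem:cover}, summing over the colors gives
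\begin{equation}\label{eq:sum}
\textstyle\sum x=360,\qquad \sum(x+y)\ge720,\qquad \sum(x+z)\ge720 .
\end{equation}

When nearness is transitive on $X$, a \emph{block} is the shortest arc containing one of its classes. Blocks are shorter than $60$ and more than $\gamma$ apart. A block is \emph{short} if its length is less than the value of $2\nu$ for $O$, and \emph{long} otherwise. A tile of our color is \emph{attached} to a block $J$ if it is near some point of $X\cap J$. It is \emph{free} if it is far from all of $X$.

\begin{lemma}\label{lem:len}
The following hold for each circle in the table, and \textup{(ii)} also holds for $M$ in case \textup{(A)}.
\begin{itemize}
\item[(i)] Traces of one color lying in an arc of length $\lambda\le270$ cover at most $\max_{j\ge1}\min\{j\alpha,\lambda-(j-1)\beta\}$. Moreover, $y\le120$.
\item[(ii)] Let $\ell$ be the total length of the blocks. The traces of free tiles lie in an arc of length $360-2\varphi-\ell$ if there is one block, and in an arc shorter than $360-2\varphi-\gamma-\ell$ if there are two.
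\item[(iii)] Let $J$ be a block of length $\ell$. The length of $X\cap J$ plus the length covered by traces of tiles attached to $J$ is at most $\min\{\ell+\alpha,2\nu\}$ if $J$ is short, and at most $\ell$ if $J$ is long.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Points near a point of $O$ are within the angle $\arcsin(1/b)<36$ of it. So two tiles near a third have points on $M$ at distance less than $2r\sin36^\circ<b$, and are near each other. Tiles of one color thus fall into classes. The traces of a class span less than $\alpha$, and different classes are more than $\beta$ apart. With $j$ classes we get the first claim, and also $y\le\min\{34j,360-60j\}\le120$.

(ii) These traces are more than $\varphi$ away from every block. With two blocks, only one of the two gaps can hold such traces on $M$, because there $\varphi>90$. The traces on $O$ lie within $36$ of those on $M$, hence in the same gap. The other gap exceeds $\gamma$.

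(iii) Write $J=[0,\ell]$. If every attached tile is near all of $X\cap J$, the traces lie in $(\ell-\nu,\nu)$. For a long block this interval is empty on $O$, so no tile is attached. For a short block the traces cover at most $\min\{\alpha,2\nu-\ell\}$, by (i) and $2\nu<\alpha+\beta$.

Otherwise some tile is near one point of $X\cap J$ and far from another. Then $X$ misses a subarc of $J$ of length $d=\varphi-\nu$, so $X\cap J$ has length at most $\ell-d$. The traces lie in $(-\nu,\ell+\nu)$ and avoid $[\nu,\varphi]$ and $[\ell-\varphi,\ell-\nu]$. Hence they cover at most $2(\ell-d)+\max\{2\nu-\ell,0\}$. The sum is at most $\ell$, since $\ell+\max\{2\nu,\ell\}\le3d$ for $\ell\le60$ in each row of the table.
\end{proof}

\subsection{Nine colors}

In case (A) we claim that every color satisfies
\begin{equation}\label{eq:nine}
x<60,\ \ x+y\le154\qquad\text{or}\qquad x<120,\ \ x+y\le124 .
\end{equation}
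As $y\le120$, we may assume $x>34$. Then nearness is transitive on $X$. Indeed, otherwise $X$ would contain, after a rotation, the point $0$ and points in $(58,60)$ and $(-60,-58)$. These exclude the intervals $\pm[2,58]$, $\pm[60,118]$ and $\pm[120,176]$, leaving $x\le20$. Three blocks would give $x<6$, so there are one or two, and all blocks are short. Apply Lemma~\ref{lem:len}.
\begin{itemize}
\item With one block, $x<60$. The free traces on $O$ lie in an arc of length $214-\ell<180$ and cover at most $68$. So $x+y\le62+68$.
\item With two blocks and a free tile, (ii) on $M$ gives $x\le\ell<52$. The free traces on $O$ lie in an arc shorter than $96-\ell<62$ and cover at most $34$. So $x+y\le\ell+3\cdot34<154$.
\item With two blocks and no free tile, $x<120$ and $x+y\le2\cdot62$.
\end{itemize}
This proves \eqref{eq:nine}. Since $\sum x=360$, at least two of the five colors have $x\ge60$. Hence $\sum(x+y)\le2\cdot124+3\cdot154=710$, contrary to \eqref{eq:sum}.\qed

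\subsection{Ten colors}

In case (B) we have $\gamma>120$. So nearness is transitive on $X$, and each color has at most two blocks, of total length $\ell<96$.

At least two of the six colors have at most one block. To see this, consider the circle of radius $0.82<b-1$ about $u$. A point of it is near every point of $I$ of the same color. Those points lie within $\arccos0.41<66$ of it, so they form at most one block. An inscribed square has sides and diagonals in $[1,b]$, and we can place one vertex at a point carrying two colors. So this circle has at least five colors, of which at most three belong to $u$.

By Lemma~\ref{lem:len}(i) and (ii), the free traces of a color with one block cover at most $\max\{64,92-\ell\}$ on $O$ and $102-\ell$ on $M$. If a color with two blocks has a free tile, then $\ell<45$, and its free traces cover at most $32$ on $O$ and $45-\ell$ on $M$. By (iii), a short block of length $\ell'$ contributes at most $\min\{\ell'+32,48\}$ to $x+y$ and $\min\{\ell'+39,83\}$ to $x+z$. A long one contributes at most $\ell'$ to each. Adding gives the following upper bounds.
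\begin{center}
\small
\begin{tabular}{|c|l|r|r|r|}\hline
type&description&$x-60$&$x+y-120$&$x+z-120$\\\hline
1&one long block&$<0$&$4$&$-18$\\
2&one short block, $\ell\ge24$&$<-12$&$-4$&$21$\\
3&at most one block, $\ell<24$&$<-36$&$4$&not needed\\
4&two blocks, a free tile&$<-15$&$8$&$3$\\
5&long and short block, no free tile&$<36$&$<-12$&$15$\\
6&two short blocks, no free tile&$<36$&$-24$&$46$\\\hline
\end{tabular}
\end{center}
By \eqref{eq:sum}, each of the three quantities has a nonnegative sum over the six colors.

The first sum requires a color of type 5 or 6. Two such colors would make the second sum less than $-24+2\cdot4+2\cdot8=0$, because two colors have types among 1, 2, 3. So there is exactly one. The first sum now excludes type 3 and forces at least three colors of type 1. Consider the two colors left after these four.

If type 5 occurs, they must contribute at least $54-15=39$ to the third sum, so both have type 2. Then the second sum is less than $12-12-8<0$.

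If type 6 occurs, they must contribute at least $24-12=12$ to the second sum, so neither has type 2. Then the third sum is at most $-54+46+6<0$.

Both cases are impossible, and Theorem~\ref{thm:main} is proved.\qed

\section{Conclusions}

All five lower bounds of \cite{CJW}, and with them the exact value $9$, can be checked without a search. For $8$ to $11$ colors, the computer-assisted thresholds of Parts \cite{P23} remain better than ours. His ranges with exactly $8$, $12$ and $13$ colors are natural next targets for a proof by hand.

\end{document}
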